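\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathrm{relrk}}
\newcommand{\IMM}{\mathrm{IMM}}

\title{Set-Multilinear Formula Lower Bounds\\ at Every Depth and Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kush and Saraf (CCC 2022) proved that set-multilinear formulas of product-depth $\Delta\le \log d/\log\log d$ need size $d^{\Omega(d^{1/\Delta}/\Delta)}$ to compute the Nisan--Wigderson polynomial on $d\le n$ sets of $n$ variables. We prove three further lower bounds, each over every field.

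First, we raise their bound to $d^{\Omega(\Delta d^{1/\Delta})}$ and extend it to all $\Delta\le\log d$. The proof also applies to a polynomial with small set-multilinear circuits. For $d=n$, this determines its complexity at every such depth: $n^{\Theta(\Delta n^{1/\Delta})}$ for formulas and $n^{\Theta(n^{1/\Delta})}$ for circuits.

Second, we remove the dependence of the base on the degree. We give an explicit polynomial that needs size $n^{\Omega(\Delta d^{1/\Delta}/\sqrt{\log\log n})}$, with no relation assumed between $n$ and $d$. This proof applies OpenAI's Euclidean pricing theorem to a random placement of the indices.

Third, for iterated matrix multiplication we prove the bound $\exp(\Omega((d\log^2 n)^{1/\Delta}))$ when $\Delta\ge2$ and $d\ge(\log n)^\Delta$. For every constant $\Delta\ge 3$, this replaces the factor $\log\log n$ in the exponent of the bound of Tavenas, Limaye and Srinivasan (STOC 2022) by a power of $\log n$.
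\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
Let $X_1,\dots,X_d$ be disjoint sets of variables. A polynomial is \emph{set-multilinear of type} $S\subseteq[d]$ if each of its monomials is a product of one variable from each $X_i$ with $i\in S$. In a \emph{set-multilinear circuit} every gate has a type. The children of a sum gate have the type of that gate, and the types of the children of a product gate partition its type. A \emph{formula} is a circuit whose graph is a tree. Size counts nodes, and product-depth is the largest number of product gates along a path. Throughout, $\log$ has base two and the constants in $O$, $\Omega$ and $\Theta$ are absolute.

A standard example is $\IMM_{n,d}$, the $(1,1)$ entry of a product of $d$ generic $n\times n$ matrices. For $\Delta\le\log d$, divide and conquer gives it set-multilinear formulas of product-depth $\Delta$ and size $d\cdot n^{O(\Delta d^{1/\Delta})}$. By depth reduction, when $d\le n$ the same is true of every polynomial with set-multilinear circuits of size $n^{O(1)}$. The natural target is therefore a lower bound of
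\begin{equation}\label{eq:target}
n^{\Omega(\Delta d^{1/\Delta})}\qquad\text{for all } d \text{ and all } \Delta\le\log d,
\end{equation}
ideally for $\IMM_{n,d}$ itself.

\paragraph{The breakthroughs in small degree.}
Limaye, Srinivasan and Tavenas \cite{LST21} proved the bound $n^{\Omega(d^{1/(2^\Delta-1)}/\Delta)}$ for $\IMM_{n,d}$ with $d=O(\log n)$. From it they derived super-polynomial lower bounds for general circuits of constant depth. Bhargav, Dutta and Saxena \cite{BDS22} improved the exponent of $d$, which still decays exponentially with $\Delta$.

In November 2026, Anthropic and OpenAI separated VP from VNP. As reported by Raz \cite{Raz26}, the resulting bounds for general circuits reach $n^{\Omega(\log n/(\log\log n)^2)}$; see also \cite{NWgen26} for the Nisan--Wigderson polynomial. Such bounds hold at every depth, but they fall short of \eqref{eq:target} as soon as $\Delta d^{1/\Delta}\ge\log n$.

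\paragraph{The large degree regime.}
Nisan and Wigderson \cite{NW97} proved the bound $\exp(\Omega(d^{1/\Delta}))$ for $\IMM_{n,d}$. Tavenas, Limaye and Srinivasan \cite{TLS22} raised it to $(\log n)^{\Omega(\Delta d^{1/\Delta})}$. For the Nisan--Wigderson polynomial $NW_{n,d}$, Kush and Saraf \cite{KS22} proved $d^{\Omega(d^{1/\Delta}/\Delta)}$ for $\Delta\le\log d/\log\log d$, and $d^{\Omega(\log d)}$ at unbounded depth. They later obtained these bounds, with $d=\Theta(n)$ and in characteristic zero, for a polynomial with small set-multilinear branching programs \cite{KS23}.

Three gaps separate the main theorem of \cite{KS22} from \eqref{eq:target}. Its exponent is smaller by a factor $\Delta^2$, its base is $d$ instead of $n$, and its polynomial is not $\IMM$.

\paragraph{Our Results.}
We close the first gap, close the second up to a factor $\sqrt{\log\log n}$ in the exponent, and narrow the third. All the results hold over every field.

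\begin{theorem}\label{thm:i1}
Let $n$ be a prime power, let $d\le n$ be even and large enough, and let $1\le\Delta\le\log d$. At product-depth $\Delta$, set-multilinear formulas for $NW_{n,d}$ have size $d^{\Omega(\Delta d^{1/\Delta})}$, and set-multilinear circuits have size $d^{\Omega(d^{1/\Delta})}$.

The same bounds hold for an explicit polynomial $B_{n,d}$ with set-multilinear circuits of polynomial size. For $B_{n,n}$ both are tight up to the constant in the exponent.
\end{theorem}

For example, take $d=n$ and $\Delta=\log n/\log\log n$. The best formula bound in \cite{KS22,KS23} is then $n^{\Omega(\log n)}$, while Theorem~\ref{thm:i1} gives $n^{\Omega(\log^2n/\log\log n)}$. When $\Delta$ is fixed, Theorem~\ref{thm:i1} has the same order of exponent as the earlier bound. The next two theorems are new already for fixed $\Delta\ge3$.

\begin{theorem}\label{thm:i2}
For every large enough $n$ and every $d\ge4$, there is an explicit set-multilinear polynomial $T_{n,d}$ on $d$ sets of at most $n$ variables with the following property. For all $1\le\Delta\le\log d$, its set-multilinear formulas of product-depth $\Delta$ have size
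\[
n^{\Omega\left(\Delta d^{1/\Delta}/\sqrt{\log\log n}\right)},
\]
and its set-multilinear circuits of product-depth $\Delta$ have size $n^{\Omega(d^{1/\Delta}/\sqrt{\log\log n})}$.
\end{theorem}

For example, take $\Delta=3$ and $d=(\log n)^{30}$. The logarithm of the bound in \cite{KS22} is then of order $(\log n)^{10}\log\log n$, while ours is of order $(\log n)^{11}/\sqrt{\log\log n}$.

\begin{theorem}\label{thm:i3}
Let $n$ be large enough, $\Delta\ge2$ and $d\ge(\log n)^\Delta$. Set-multilinear formulas of product-depth $\Delta$ for $\IMM_{n,d}$ have size $\exp\left(\Omega\left((d\log^2n)^{1/\Delta}\right)\right)$.
\end{theorem}

\begin{remark}
We do not prove \eqref{eq:target} in full. Theorem~\ref{thm:i1} gives it when $n^{\Omega(1)}\le d\le n$. For other degrees we lose the factor $\sqrt{\log\log n}$ in the exponent. For $\IMM$ at constant depth we lose the factor $(\log n)^{1-2/\Delta}$.
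\end{remark}

\paragraph{Other Related Work.}
Product-depth two was already understood. Amireddy, Garg, Kayal, Saha and Thankey \cite[Appendix E]{AGKST22} proved the bound $n^{\Omega(\sqrt d)}$ for a polynomial in VNP and all $d\le n$. OpenAI \cite{OAI-d5} proved $n^{\Omega(\sqrt n)}$ for $\IMM_{n,n}$ in characteristic zero, even against homogeneous circuits. The use of random partitions against multilinear formulas goes back to Raz \cite{Raz09} and, at small depth, to Raz and Yehudayoff \cite{RY09}.

\paragraph{Proof overview.}
As in \cite{TLS22}, we follow a child of largest degree at every product gate. This writes a formula of size $s$ as a sum of at most $s$ products, each with $\Omega(\Delta d^{1/\Delta})$ factors. We then choose a random subadditive measure that is large on the hard polynomial and has small expectation on every such product.

For Theorem~\ref{thm:i1} the measure is that of \cite{KS22}. The analysis there gains from one level of the formula, whereas we gain from all levels. A factor of degree $u$ lowers the expectation by a factor $u^{\Omega(1)}$, and a weighted AM--GM inequality shows that these gains multiply to $d^{\Omega(\Delta d^{1/\Delta})}$.

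That measure cannot give a base larger than $d^{O(1)}$, because an even number $u$ of random signs cancel with probability about $u^{-1/2}$. For Theorem~\ref{thm:i2} we replace signs by vectors, and rank by a Euclidean price \cite{OAI26}. Two ideas here come from OpenAI's work, as presented in \cite{Raz26,ZRL26}: the ends of each edge of a graph tensor are placed at opposite points, and each factor is produced at an auxiliary point. What we add is a random choice among $O(D)$ coordinate directions, where $D\approx\log n/\sqrt{\log\log n}$. The cost of a sum then does not depend on $d$. Every factor but one gains $\exp(\Omega(D))$, whatever its degree. One expander guarantees this gain for the small factors and another for the large ones.

For Theorem~\ref{thm:i3} we return to rank. We give the matrices random dimensions whose logarithms are two-digit numbers in base $\Theta(\log n)$. The high digit detects products that have many factors, as in \cite{NW97,TLS22}. The low digit is a randomized form of the lopsided weights of \cite{LST21}. It detects products that have no large factor.

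\section{Preliminaries}

For a vector $w$ indexed by $[d]$ and a set $S\subseteq[d]$, write $w_S=\sum_{i\in S}w_i$. A \emph{product} is a polynomial $Q=g_1\cdots g_t$ together with its factorization, where the $g_j$ are set-multilinear with disjoint nonempty types. These types are the \emph{parts} of $Q$, and $\pi(Q)$ is the set of parts.

\begin{definition}[Nisan--Wigderson polynomial]
Let $n$ be a prime power and $d\le n$. Identify $[d]$ with a subset of $\F_n$. Then
\[
NW_{n,d}=\sum_{f\in\F_n[z],\ \deg f<d/2}\ \prod_{i\in[d]}x_{i,f(i)}.
\]
\end{definition}

We use the relative rank of \cite{NW97,LST21}, in a form that lets a variable set contribute to both rows and columns.

\begin{definition}[Relative rank]
A \emph{layout} arranges some of the variables of each $X_i$ in a nonempty rectangular array, with row set $R_i$ and column set $C_i$, and sets the others to zero. Its \emph{word} is given by $w_i=\log(|C_i|/|R_i|)$. The coefficients of a polynomial $f$ of type $S$ then form a matrix with rows $\prod_{i\in S}R_i$ and columns $\prod_{i\in S}C_i$. We let $\rk(f)$ be its rank divided by the geometric mean of its two dimensions.
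\end{definition}

\begin{claim}[\cite{LST21}]\label{clm:rk}
Suppose that $P=Q_1+\dots+Q_s$ is a sum of products of type $[d]$, and that $\rk(P)=1$ in a layout with word $w$. Then
\[
1\le\sum_{i=1}^s\ \prod_{S\in\pi(Q_i)}2^{-|w_S|/2}.
\]
\end{claim}
\begin{proof}
Rank is subadditive, and the matrix of a product is the Kronecker product of the matrices of its factors. The rank of a factor of type $S$ is at most its smaller dimension, so its relative rank is at most $2^{-|w_S|/2}$.
\end{proof}

The next definition and lemma are a version of the product decomposition in \cite{TLS22} that keeps track of degrees.

\begin{definition}[Chain products]
A \emph{$0$-chain product} is a linear form in one set $X_i$. A \emph{$\Delta$-chain product} is a product $Q\cdot g_1\cdots g_r$ with $r\ge0$, where $Q$ is a $(\Delta-1)$-chain product, kept in its factored form, and $\deg g_j\le\deg Q$ for all $j$.
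\end{definition}

A $\Delta$-chain product of degree $d$ thus has a \emph{profile} $1=m_0\le m_1\le\dots\le m_\Delta=d$. It starts with one singleton part, and \emph{level} $j$ adds parts of size at most $m_{j-1}$ and of total size $m_j-m_{j-1}$. By the AM--GM inequality, its number of parts $t$ satisfies
\begin{equation}\label{eq:parts}
t\ \ge\ 1+\sum_{j=1}^\Delta\Big(\frac{m_j}{m_{j-1}}-1\Big)\ \ge\ 1+\Delta\,(d^{1/\Delta}-1).
\end{equation}

\begin{lem}\label{lem:chain}
A set-multilinear formula of nonempty type, size $s$ and product-depth at most $\Delta$ computes a sum of at most $s$ many $\Delta$-chain products of that type. For a circuit, the same holds with $s^\Delta$ summands.
\end{lem}
\begin{proof}
We use induction on $\Delta$. If the type is a singleton, as it must be when $\Delta=0$, the output is a single chain product. Otherwise the output is a linear combination of the topmost product gates. At each of them, apply the induction hypothesis to a child of largest degree and multiply by the other children, absorbing constants into a factor. In a formula the topmost product gates root disjoint subformulas, so we get at most $s$ summands. A circuit has at most $s$ such gates, so we get at most $s\cdot s^{\Delta-1}$.
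\end{proof}

The last tool is needed only for Theorem~\ref{thm:i2}. A \emph{placed tensor} is a tensor each of whose indices is assigned a point of $\R^m$. Several indices may share a point. A \emph{$q$-wire} is the $q\times q$ identity matrix, viewed as a tensor with two indices. For a finite set $Y\subset\R^m$, put
\[
\delta(Y)=\sqrt{2\pi}\;\E\max_{y\in Y}\langle g,y\rangle,
\]
where $g$ is a standard Gaussian vector.

\begin{theorem}[Euclidean prices; OpenAI \cite{OAI26}, as stated in {\cite[Section 4]{Raz26}}]\label{thm:price}
For every field and every $m\ge1$ there is a function $H$ on placed tensors, finite except that $H(0)=-\infty$, with the following properties.
\begin{enumerate}
\item $H(T\otimes U)=H(T)+H(U)$.
\item Applying a linear map to the indices at one point, possibly contracting them to a scalar, does not increase $H$.
\item A $q$-wire with its ends at $y$ and $z$ has $H=\|y-z\|\log q$.
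\item Let $Y$ be finite with $|Y|\ge2$. Then $T\mapsto2^{H(T)/\delta(Y)}$ is subadditive on tensors with a common format and a common placement in $Y$.
\end{enumerate}
\end{theorem}

In the cited statement, the function in item 4 is a point of Strassen's asymptotic spectrum. It is therefore additive on direct sums and monotone under restriction. An ordinary sum is a restriction of the direct sum, which gives item 4.

\section{Main Results}\label{sec:main}

\subsection{The optimal dependence on depth}

Call $\epsilon\in\{\pm1\}^d$ \emph{balanced} if $\epsilon_{[d]}=0$. Call a polynomial \emph{$n$-full} if, for every balanced $\epsilon$, it has relative rank $1$ in some layout with word $(\log n)\,\epsilon$.

Besides $NW_{n,d}$, we use a variant of the full-rank polynomials of \cite{RY08,KS23} that needs no auxiliary constants. Let $X_i=\{x_{i,\sigma,\alpha}:\sigma\in\{\pm1\},\ \alpha\in[n]\}$ and $I^\sigma_{a,c}=\sum_\alpha x_{a,\sigma,\alpha}\,x_{c,-\sigma,\alpha}$. For intervals $[a,b]$ of even length define
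\begin{align*}
A^\sigma[a,b]&=\sum_c I^\sigma_{a,c}\;A^\sigma[a+1,c-1]\;A^\sigma[c+1,b],\\
B[a,b]&=\sum_{\sigma}\sum_c I^\sigma_{a,c}\;A^\sigma[a+1,c-1]\;B[c+1,b].
\end{align*}
Here $c$ ranges over $a+1,a+3,\dots,b$, and empty intervals have value $1$. Put $B_{n,d}=B[1,d]$. The recurrences form a set-multilinear circuit of size $O(nd^2+d^3)$.

\begin{claim}\label{clm:full}
For even $d$, both $NW_{n,d}$ and $B_{n,d}$ are $n$-full.
\end{claim}
\begin{proof}
Fix a balanced $\epsilon$. We arrange $n$ variables of $X_i$ in a single row if $\epsilon_i=1$ and in a single column otherwise.

For $NW_{n,d}$ the argument is that of \cite{KS22}. Any values at $d/2$ points are taken by exactly one polynomial of degree less than $d/2$, so the matrix is a permutation matrix.

For $B_{n,d}$, keep only the variables $x_{i,\epsilon_i,\alpha}$. By induction on the length, $B[a,b]$ is then nonzero exactly when $\epsilon$ sums to zero on $[a,b]$, and $A^\sigma[a,b]$ is nonzero exactly when, in addition, no prefix sum has sign $-\sigma$. Indeed, the only term of a recurrence that can survive has $\sigma=\epsilon_a$, with $c$ the first position where the prefix sum returns to zero. So $B_{n,d}$ becomes a product of the inner products $I^{\sigma}_{a,c}$ along a perfect matching between positive and negative positions. Its matrix is again a permutation matrix.
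\end{proof}

\begin{theorem}\label{thm:m1}
Let $8\le d\le n$ with $d$ even, and let $1\le\Delta\le\log d$. If an $n$-full polynomial of type $[d]$ is a sum of $s$ many $\Delta$-chain products, then $s\ge d^{\Delta d^{1/\Delta}/96}/\sqrt{2d}$.
\end{theorem}

\begin{proof}
Write $\tau=d^{1/\Delta}$. Give a part of size $u$ the weight $\omega(u)$, where $\omega(1)=\log d$ and $\omega(u)=\log(1+u)$ for $u\ge2$.

\begin{lem}\label{lem:weight}
The parts of a $\Delta$-chain product of degree $d$ have total weight $\Phi\ge\frac1{24}\Delta\tau\log d$.
\end{lem}
\begin{proof}
The function $\gamma(u)=\log(1+u)/u$ is decreasing, and $\omega(u)\ge u\gamma(u)$. Hence level $j$ contributes at least $(m_j-m_{j-1})\gamma(m_{j-1})$ to $\Phi$. Summing over the levels,
\[
\Phi\ \ge\ \int_1^d\frac{\log u}{u}\,du\ =\ \frac{\ln 2}{2}\log^2d\ \ge\ \frac13\Delta\log d .
\]
This proves the lemma when $\tau\le8$.

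Now let $\tau>8$. Let $J$ be the largest index with $m_J\le\tau^{J/2}$, so that $0\le J<\Delta$. Put $h=\Delta-J$, $y_J=\tau^{J/2}$, and $y_j=m_j$ for $j>J$. Then $y_j\ge\max(m_j,\tau^{j/2})$ for $j\ge J$. The ratios $r_j=y_j/y_{j-1}$ for $J<j\le\Delta$ are at least $1$, and their product is $\tau^{h+J/2}$.

A level $j>J$ with $j\ge2$ contributes at least
\[
(y_j-y_{j-1})\gamma(y_{j-1})\ \ge\ (r_j-1)\,\frac{j-1}{2}\log\tau\ \ge\ (r_j-1)\,\frac j4\log\tau .
\]
If $J=0$, the last expression is also a lower bound for level $1$. That level consists of singletons and contributes $(r_1-1)\log d$.

The geometric mean of $J+1,\dots,\Delta$ is at least $(\Delta!)^{1/\Delta}\ge\Delta/e$. Since $\tau\ge e^2$, we also have $\tau^{J/(2h)}\ge 1+J/h=\Delta/h$. The AM--GM inequality now gives
\[
\sum_{j>J}j\,r_j\ \ge\ h\cdot\frac\Delta e\cdot\tau^{1+J/(2h)}\ \ge\ \frac{\Delta^2\tau}{e}.
\]
On the other hand $\sum_{j>J}j\le\Delta^2\le\Delta^2\tau/8$. Therefore
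\[
\Phi\ \ge\ \frac{\log\tau}{4}\Big(\frac1e-\frac18\Big)\Delta^2\tau\ \ge\ \frac1{20}\Delta\tau\log d.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:sign}
For uniform $\epsilon\in\{\pm1\}^d$ and nonempty $S\subseteq[d]$, we have $\E\, n^{-|\epsilon_S|/2}\le2^{-\omega(|S|)/4}$.
\end{claim}
\begin{proof}
Let $u=|S|$, so $u\le n$. If $u$ is odd, the expectation is at most $n^{-1/2}$, which is at most both $d^{-1/4}$ and $(1+u)^{-1/4}$. If $u$ is even, then $\Pr[\epsilon_S=0]\le(1+u)^{-1/2}$, and $|\epsilon_S|\ge2$ outside this event. As $u\ge2$ and $n\ge8$, the expectation is at most
\[
(1+u)^{-1/2}+\frac1n\ \le\ \Big(3^{-1/4}+\frac{(1+n)^{1/4}}{n}\Big)(1+u)^{-1/4}\ \le\ (1+u)^{-1/4}.\qedhere
\]
\end{proof}

Let $Q_1,\dots,Q_s$ be the summands. By Claim~\ref{clm:rk}, the nonnegative quantity $\sum_i\prod_{S\in\pi(Q_i)}n^{-|\epsilon_S|/2}$ is at least $1$ whenever $\epsilon$ is balanced. A uniform $\epsilon$ is balanced with probability at least $1/\sqrt{2d}$, and its sums over disjoint parts are independent. Taking expectations and applying Claim~\ref{clm:sign} and Lemma~\ref{lem:weight}, we get
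\[
\frac1{\sqrt{2d}}\ \le\ s\cdot d^{-\Delta\tau/96}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:i1}]
The lower bounds follow from Lemma~\ref{lem:chain}, Claim~\ref{clm:full} and Theorem~\ref{thm:m1}. The factor $\sqrt{2d}$ is absorbed because $\Delta d^{1/\Delta}\ge\log d$.

For tightness we use the depth reduction of Tavenas \cite{Tav15}, in the form recorded in \cite[Section 1]{KS22}. It converts a set-multilinear circuit of polynomial size and degree $d$ in $N$ variables into one of product-depth $\Delta$ and size $(Nd)^{O(d^{1/\Delta})}$. For $B_{n,n}$ this gives a circuit of size $n^{O(n^{1/\Delta})}$. Unfolding that circuit gives a formula of size $n^{O(\Delta n^{1/\Delta})}$.
\end{proof}

\subsection{A lower bound in every degree}

For every power of four $p\ge4$, fix an explicit loopless multigraph $G_p$ on $[p]$, of maximum degree at most $16$, such that
\begin{equation}\label{eq:exp}
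\sum_{\{a,b\}\in E(G_p)}(x_a-x_b)^2\ \ge\ \sum_ax_a^2-\frac1p\Big(\sum_ax_a\Big)^2\qquad\text{for all }x\in\R^p.
\end{equation}
To obtain one, take the $8$-regular Margulis--Gabber--Galil graph, whose second eigenvalue is at most $5\sqrt2$ \cite[Section 8]{HLW06}. Delete its loops and double every edge.

Let $n$ be large and put $q=\lfloor n^{1/32}\rfloor$. Let $D$ be the largest power of four with
\begin{equation}\label{eq:D}
8D\sqrt{\ln(18D)}\le\ln q .
\end{equation}
Then $D\ge4$ and $D=\Theta(\log n/\sqrt{\log\log n})$.

Assume for now that $d\ge4$ is a power of four, and put $p=\min(D,d)$. Let $G$ be the multigraph on $[d]$ with two kinds of edges. The \emph{global} edges are those of $G_d$. The \emph{local} edges are those of $d/p$ vertex-disjoint copies of $G_p$. Write $E(i)$ for the set of edges at $i$, and define
\[
T_{n,d}=\sum_{\alpha:E(G)\to[q]}\ \prod_{i\in[d]}x_{i,\,\alpha|_{E(i)}}.
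\]
Each set $X_i$ has at most $q^{32}\le n$ variables. The next theorem makes no assumption on the sizes of the parts.

\begin{theorem}\label{thm:m2}
If $T_{n,d}$ is a sum of $s$ products of type $[d]$, each with at least $t$ parts, then $s\ge\exp(D(t-1)/6144)$.
\end{theorem}

\begin{proof}
We view a polynomial of type $S$ as a tensor with one index in $[q]$ for each half-edge $(i,e)$, where $i\in S$ and $e\in E(i)$. In this view $T_{n,d}$ is a tensor product of $q$-wires, one for each edge.

We place the indices in $\R^D\oplus\R^{E(G_p)}$. Let $Y$ consist of the standard basis vectors of this space and their negatives. Orient $G_d$ and $G_p$ arbitrarily, using the same orientation in all copies of $G_p$. Assign a vector $v_e\in Y$ to each edge $e$ as follows.
\begin{itemize}
\item For a local edge, $v_e$ is the basis vector of the edge of $G_p$ of which $e$ is a copy.
\item For a global edge, $v_e$ is chosen uniformly and independently from the $2D$ signed basis vectors of $\R^D$.
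\end{itemize}
The half-edge at the head of $e$ is placed at $v_e$, and the one at the tail is placed at $-v_e$. For $S\subseteq[d]$, let $f(S)$ be the sum of the positions of all half-edges at vertices of $S$. Edges inside $S$ cancel in this sum. For a product $Q$, define
\[
Z(Q)=\prod_{S\in\pi(Q)}\exp\Big(-\frac{D\,\|f(S)\|^2}{32|S|}\Big).
\]

\begin{lem}\label{lem:price}
If $T_{n,d}=Q_1+\dots+Q_s$, then $\sum_iZ(Q_i)\ge1$ for every outcome of the random choices.
\end{lem}
\begin{proof}
Every wire has length $2$, so $H(T_{n,d})=2|E(G)|\log q$ by Theorem~\ref{thm:price}.

Consider a factor $g$ of type $S$, with its indices at $y_1,\dots,y_k$. Put $M=32|S|$, so that $k\le M$, and let $z=f(S)/M$. Take a $q$-wire from $z$ to each $y_j$, and contract the $k$ ends at $z$ with the coefficient tensor of $g$. The result is $g$ with its given placement. Since $\|y_j\|=1$,
\[
\|y_j-z\|\le\frac{1+\|y_j-z\|^2}{2}=1-\langle y_j,z\rangle+\frac{\|z\|^2}{2}.
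\]
Items 1--3 of Theorem~\ref{thm:price} therefore give
\[
H(g)\ \le\ \sum_j\|y_j-z\|\log q\ \le\ \Big(k-\frac{\|f(S)\|^2}{2M}\Big)\log q .
\]
The numbers $k$ add up to $2|E(G)|$ over the factors of $Q_i$. Hence
\[
2^{(H(Q_i)-H(T_{n,d}))/\delta(Y)}\ \le\ \prod_{S\in\pi(Q_i)}\exp\Big(-\frac{\ln q}{2\delta(Y)}\cdot\frac{\|f(S)\|^2}{32|S|}\Big).
\]
We have $|Y|\le2(D+8p)\le18D$. The standard bound on a Gaussian maximum gives $\delta(Y)\le\sqrt{4\pi\ln|Y|}\le4\sqrt{\ln(18D)}$. By \eqref{eq:D}, the right-hand side above is at most $Z(Q_i)$. By item 4 of Theorem~\ref{thm:price}, the left-hand sides add up to at least $1$.
\end{proof}

\begin{claim}\label{clm:gauss}
Let $v_1,\dots,v_b$ be independent uniform signed basis vectors of $\R^D$. For every fixed $v\in\R^D$ and every $M\ge\max(D,b)$,
\[
\E\exp\Big(-\frac DM\|v+v_1+\dots+v_b\|^2\Big)\ \le\ \exp\Big(-\frac{Db}{48M}\Big).
\]
\end{claim}
\begin{proof}
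Put $\beta=D/M\le1$, and let $g$ be a standard Gaussian vector in $\R^D$. We use the identity $e^{-\beta\|x\|^2}=\E_g\,e^{\mathrm i\sqrt{2\beta}\langle g,x\rangle}$. Averaging over the $v_j$ first and taking absolute values, we bound the left-hand side by
\[
\E_g\Big|\frac1D\sum_{c=1}^D\cos(\sqrt{2\beta}\,g_c)\Big|^b\ \le\ \Big(\E\exp\Big(-\frac bD\big(1-|\cos(\sqrt{2\beta}\,g_1)|\big)\Big)\Big)^D.
\]
This step uses $x\le e^{x-1}$ and the independence of the $g_c$.

With probability at least $1/4$ we have $1/2\le|g_1|\le1$. In that event $\theta=\sqrt{2\beta}\,g_1$ satisfies $\beta/2\le\theta^2\le2$, so $1-|\cos\theta|\ge\theta^2/3\ge\beta/6$. The inner expectation is thus at most
\[
1-\tfrac14\big(1-e^{-b/(6M)}\big)\ \le\ 1-\frac{b}{48M}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Z}
If a product $Q$ of type $[d]$ has at least $t$ parts, then $\E\, Z(Q)\le\exp(-D(t-1)/6144)$.
\end{lem}
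\begin{proof}
Call a part \emph{small} if it has size at most $p/2$, and \emph{large} otherwise.

Let $S$ be small, and let $x_a$ be the number of copies of the vertex $a\in[p]$ that lie in $S$. The component of $f(S)$ in $\R^{E(G_p)}$ has squared norm $\sum_{\{a,b\}\in E(G_p)}(x_a-x_b)^2$. The $x_a$ are nonnegative integers with sum $|S|$. By \eqref{eq:exp}, this squared norm is at least $|S|-|S|^2/p\ge|S|/2$. So every small part contributes a factor of at most $\exp(-D/64)$ to $Z(Q)$, for every outcome.

If there is at most one large part, we are done. This is always the case when $p=d$. So assume that $p=D$, and list the large parts as $S_1,\dots,S_l$ in nondecreasing order of size.

Let $\partial S_j$ be the set of global edges with exactly one end in $S_j$. Say that $S_j$ \emph{owns} those edges of $\partial S_j$ whose other end is not in $S_1\cup\dots\cup S_{j-1}$, and let $b_j$ be their number. The vector $f(S_j)$ is determined by the edges owned by $S_1,\dots,S_j$.

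We reveal the random vectors owner by owner. At step $j$ we apply Claim~\ref{clm:gauss} to the component of $f(S_j)$ in $\R^D$, with $M=32|S_j|\ge\max(D,b_j)$. The expected contribution of the large parts to $Z(Q)$ is then at most
\[
\exp\Big(-\frac{D}{1536}\sum_{j=1}^l\frac{b_j}{|S_j|}\Big).
\]
An edge lies in at most two of the sets $\partial S_j$, and if it lies in two, its owner is the smaller part. Hence $\sum_jb_j/|S_j|\ge\frac12\sum_j|\partial S_j|/|S_j|$. For $j<l$ we have $|S_j|\le d/2$, so \eqref{eq:exp} for $G_d$, applied to the indicator vector of $S_j$, gives $|\partial S_j|\ge|S_j|/2$. Thus $\sum_jb_j/|S_j|\ge(l-1)/4$. Multiplying by the contribution of the small parts proves the lemma.
\end{proof}

Taking expectations in Lemma~\ref{lem:price} and applying Lemma~\ref{lem:Z} gives $1\le s\exp(-D(t-1)/6144)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:i2}]
For general $d\ge4$, let $d'$ be the largest power of four not exceeding $d$. Define $T_{n,d}$ as $T_{n,d'}$ times one variable from each of the remaining sets. Setting these variables to $1$, and any other unused variables to $0$, turns a circuit for $T_{n,d}$ into one for $T_{n,d'}$.

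Since $d'\ge\max(d/4,\sqrt d)$ and $\Delta\le\log d$, we have $(d')^{1/\Delta}\ge\max(d^{1/\Delta}/4,\sqrt2)$. By \eqref{eq:parts}, every $\Delta$-chain product of degree $d'$ has $1+\Omega(\Delta d^{1/\Delta})$ parts. Now apply Lemma~\ref{lem:chain} and Theorem~\ref{thm:m2}.
\end{proof}

\subsection{Iterated matrix multiplication}

\begin{claim}\label{clm:imm}
Let $h_0,\dots,h_d$ be integers in $[0,\log n]$ with $h_0=h_d=0$. Then $\IMM_{n,d}$ has relative rank $1$ in a layout with word $w_i=h_i-h_{i-1}$.
\end{claim}
\begin{proof}
Keep the upper left $2^{h_{i-1}}\times2^{h_i}$ block of the $i$-th matrix. The entry in row $(a_1,\dots,a_d)$ and column $(b_1,\dots,b_d)$ is $1$ if $a_{i+1}=b_i$ for all $i<d$, and is $0$ otherwise. Since $a_1=b_d=1$, this is a permutation matrix.
\end{proof}

Theorem~\ref{thm:i3} follows from Lemma~\ref{lem:chain} and the next statement.

\begin{theorem}\label{thm:m3}
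Let $n\ge2^{25}$, $\Delta\ge2$ and $d\ge(\log n)^\Delta$. Put $q=\lfloor\frac15\log n\rfloor$ and $L=(dq^2)^{1/\Delta}$. If $\IMM_{n,d}$ is a sum of $s$ many $\Delta$-chain products, then $s\ge\exp(L/256)$.
\end{theorem}

\begin{proof}
The hypotheses give $q\ge5$ and $5q\le L\le d$. Put
\[
\ell=\frac{L^{\Delta-1}}{q}=\frac{dq}{L},\qquad \theta=\frac{q}{16\ell}=\frac{L}{16d}\le1 .
\]
For $1\le i<d$, choose independent bits $\xi_i$ and $\mu_i$, with $\Pr[\xi_i=1]=1/2$ and $\Pr[\mu_i=1]=\theta$. Set $h_0=h_d=0$ and
\[
h_i=q\,\big(3\,(i\bmod2)+\xi_i\big)+\big((\mu_1+\dots+\mu_i)\bmod q\big)\qquad(1\le i<d).
\]
Then $0\le h_i<5q\le\log n$. Let $w_i=h_i-h_{i-1}$. By Claims~\ref{clm:rk} and~\ref{clm:imm}, it suffices to prove the following lemma.

\begin{lem}
Every $\Delta$-chain product $Q$ of type $[d]$ satisfies $\E\prod_{S\in\pi(Q)}2^{-|w_S|/2}\le\exp(-L/256)$.
\end{lem}
\begin{proof}
Let $Q$ have $t$ parts and profile $(m_j)$. Call a part \emph{inner} if it contains neither $1$ nor $d$. We bound the factor of each other part by $1$.

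\emph{Case 1: $m_1\ge L/q$.} There are at least $m_1-2$ inner singletons. For $1\le i<d$, we have $h_i<2q$ if $i$ is even and $h_i\ge3q$ if $i$ is odd. So $|w_i|>q$ for $1<i<d$. The product is therefore always at most $2^{-L/2+q}\le2^{-3L/10}$.

\emph{Case 2: $t\ge L$.} Fix $\mu$ and reveal $\xi_1,\xi_2,\dots$ in order. Let $S$ be an inner part with largest element $i$. Then $w_S$ equals $q\xi_i$ plus a function of the earlier bits. Given those bits, at least one of the two values of $\xi_i$ makes $|w_S|\ge q/2$, and hence $2^{-|w_S|/2}\le1/2$. Distinct parts have distinct largest elements. So the expectation is at most $(3/4)^{L-2}$, which suffices as $L\ge25$.

\emph{Case 3: $m_1<L/q$ and $t<L$.} By \eqref{eq:parts}, every ratio $m_j/m_{j-1}$ is at most $t$. So $m_{\Delta-1}\le\ell$, and every part has size at most $\ell$.

Let $S$ be an inner part. Put $j=\lceil q/2\rceil\ge3$ and $\nu=\theta|S|\le j/8$. We have $w_S\equiv\mu_S\pmod q$, so $|w_S|\ge\mu_S$ whenever $\mu_S<j$. Therefore
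\[
2^{-|w_S|/2}\ \le\ U_S:=2^{-\mu_S/2}+\mathbf 1[\mu_S\ge j].
\]
The first term has expectation $(1-\theta(1-2^{-1/2}))^{|S|}\le e^{-\nu/4}$. For the second,
\[
\Pr[\mu_S\ge j]\ \le\ \frac{\nu^j}{j!}\ \le\ \nu\cdot\frac8j\Big(\frac e8\Big)^j\ \le\ \frac\nu8\,e^{-j/32}\ \le\ \frac\nu8\,e^{-\nu/4}.
\]
The third inequality holds because $e^{33/32}/8<0.351$ and $j\ge3$. It follows that $\E\, U_S\le e^{-\nu/4}(1+\nu/8)\le e^{-\nu/8}$.

The variables $U_S$ are independent, and the inner parts cover at least $d-2\ell$ positions. The expectation is thus at most
\[
\exp\Big(-\frac{\theta(d-2\ell)}{8}\Big)=\exp\Big(-\frac L{128}+\frac q{64}\Big)\le\exp\Big(-\frac L{256}\Big).\qedhere
\]
\end{proof}
This completes the proof of Theorem~\ref{thm:m3}.
\end{proof}

\section{Discussion and Open Problems}

\begin{itemize}
\item The bound \eqref{eq:target} for $\IMM_{n,n}$ remains open at product-depth three and above. The proof of Theorem~\ref{thm:m2} gains from a part in proportion to the ratio of its edge boundary to its size. The graph underlying $\IMM$ is a path, and this ratio is tiny for a long interval.

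\item Can the factor $\sqrt{\log\log n}$ be removed from Theorem~\ref{thm:i2}? It enters only through the mean width $\delta(Y)$. The estimate in Claim~\ref{clm:gauss} calls for about $\log n$ orthogonal directions, and these have mean width of order $\sqrt{\log\log n}$.

\item By Theorem~\ref{thm:i1}, being $n$-full cannot by itself imply a formula bound beyond $n^{\Theta(\Delta n^{1/\Delta})}$ when $d=n$. Now that VP and VNP are separated, it is natural to ask for an explicit polynomial of degree $n$ in $n^{O(1)}$ variables that needs size $n^{\omega(n^{1/\Delta})}$ at some fixed product-depth $\Delta\ge2$.
\end{itemize}

\end{document}
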